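\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}

\begin{document}

\title{The size of Fricke trace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the size of the trace polynomial
of a word of length $n$ in two $SL_2(\bC)$ matrices. For a random word
the polynomial has on the order of $n^3$ terms, and its coefficients
occupy on the order of $n^4$ bits. The polynomial of any word can be
computed in time $O(n^4\log n)$, which is optimal apart from the
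logarithm. The largest possible coefficient has order
$\varphi^n/\sqrt n$, where $\varphi$ is the golden ratio, and the largest
possible sum of absolute values of coefficients has order $\varphi^n$.
These exponents and growth rates were left open in recent work of
Kapovich.
\end{abstract}

\maketitle

\section{Introduction}

The {\em trace polynomial} of a word $w$ in the free group $F(a,b)$ is
the unique $f_w\in\bZ[x,y,z]$ satisfying
\[\tr w(A,B)=f_w(\tr A,\tr B,\tr AB)\]
for all $A,B\in SL_2(\bC)$ \cite{FK,Hor}. We measure an integer
polynomial $f$ in four ways. The number of its non-zero coefficients is
$\#f$, and the total number of their binary digits is $\bit(f)$. The
sum and the maximum of their absolute values are $\|f\|_1$ and
$\|f\|_\infty$. Put $\varphi=(1+\sqrt5)/2$, and define $E_k\in\bZ[x]$,
for $k\in\bZ$, by $E_k(2\cos\psi)=\sin k\psi/\sin\psi$.

Here are the known facts that we use. The first two are classical, the
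third goes back to Horowitz \cite{Hor}, and the estimates in the fourth
are in \cite[Theorems 1.1 and 1.5]{K}.

\begin{proposition}\label{basic}\mbox{}
\begin{enumerate}
\item
Every point of $\bC^3$ has the form $(\tr A,\tr B,\tr AB)$. Conjugate
words have the same trace polynomial, and exchanging $a$ with $b$
exchanges $x$ with $y$.

\item
If $A\in SL_2(\bC)$ has trace $x$, then $A^k=E_k(x)A-E_{k-1}(x)I$ for all
$k\in\bZ$.

\item
Let $w=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_s}b^{\beta_s}$ with
$s\geq1$, zero exponents being allowed. Then $f_w$ has degree at most
$s$ in $z$, and the coefficient of $z^s$ is
$\prod_i E_{\alpha_i}(x)E_{\beta_i}(y)$.

\item
If $w$ has length $n$ then $\deg f_w\leq n$. There is a constant $c>0$
with $\|f_{a^n}\|_1\geq c\varphi^n$ and
$\|f_{a^n}\|_\infty\geq c\varphi^n/\sqrt n$ for all $n\geq1$.
\end{enumerate}
\end{proposition}

To see (3) in the form stated, take
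$A=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}0&\zeta\\-\zeta^{-1}&y\end{smallmatrix}\right)$,
so that $z=\zeta+\zeta^{-1}$, and use (2) to read off the coefficient of
$\zeta^s$.

Kapovich \cite{K} studied how the size of $f_w$ depends on the length
$n$ of $w$. He found the degree exactly, but his other estimates leave
gaps. For random words he proved $\#f_w=\Omega(n^2)$ and
$\bit(f_w)=\Omega(n^3)$, against upper bounds $O(n^3)$ and $O(n^4)$. He
placed the time needed to compute $f_w$ between $\Omega(n^3)$ and
$O(n^5)$. He placed the maximal exponential growth rate of the
coefficients between $\varphi$ and $\sqrt{2\varphi^2+1}\approx2.497$.

We show that the correct exponents are $3$ for the number of terms and
$4$ for both the bit size and the running time (Theorems \ref{random}
and \ref{time}), and that the correct growth rate is $\varphi$ (Theorem
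\ref{golden}). The lower bounds in \cite{K} come from explicit
coefficient slices, such as the one in Proposition \ref{basic}(3). We
gain a factor of $n$ by controlling a linear number of slices at once.
These are never computed. We only show that they are highly divisible
and that many of them are non-zero. Both steps rely on a lemma of
Haj\'os \cite{Haj}, whose proof we include because its identity is
needed later.

\begin{lemma}\label{hajos}
Let $h=\sum c_iX^i$ be a non-zero polynomial over a field of
characteristic zero, with a root $\xi\neq0$ of multiplicity at least
$r$. Then
\begin{equation}\label{moments}
\sum_i c_i\,\xi^i\,\pi(i)=0
\end{equation}
for every polynomial $\pi$ of degree less than $r$, and $h$ has at least
$r+1$ terms.
\end{lemma}

\begin{proof}
Apply the operator $\pi(X\frac{d}{dX})$ to $h$ and evaluate at $\xi$.
This gives Equation \eqref{moments}. If $h$ had at most $r$ terms, we
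could choose $\pi$ vanishing at all of their exponents but one, and the
sum would consist of a single non-zero term.
\end{proof}

\section{The coefficients of $f_w$}

Up to conjugacy, a non-trivial word is either a power of $a$ or $b$, or
has the form
\begin{equation}\label{syllables}
w=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_s}b^{\beta_s},
\qquad \alpha_i,\beta_i\neq0 .
\end{equation}
In the first case we set $s=0$. Let $n_a$ and $n_b$ count the letters
$a^{\pm1}$ and $b^{\pm1}$ in the cyclically reduced word, so that its
length is $n=n_a+n_b$.

We will estimate $f_w$ near the unit torus and apply Cauchy's formula.
Let $\Lambda(x)\geq1$ be the spectral radius of a matrix in $SL_2(\bC)$
with trace $x$. The parallelogram law, applied to the two eigenvalues,
gives
\begin{equation}\label{radius}
\Lambda(x)^2+\Lambda(x)^{-2}=\tfrac12\left(|x|^2+|x^2-4|\right).
\end{equation}
On the unit circle $\Lambda$ has maximum $\varphi$. The next lemma shows
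that a change of generator contributes strictly less than $\varphi$.

\begin{lemma}\label{junction}
There are constants $0<\theta<1$ and $0<\delta<1/2$ such that
\[|f_w(x,y,z)|\leq
2(\theta\varphi)^{2s}\Lambda(x)^{n_a-s}\Lambda(y)^{n_b-s}\]
for every non-trivial $w$, whenever $|z|=1$ and
$e^{-\delta}\leq|x|,|y|\leq e^{\delta}$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear, so take $w$ as in Equation \eqref{syllables}.
Since $x,y\neq\pm2$, we may realize $(x,y,z)$ by $A=D$ and
$B=MD'M^{-1}$, where $D=\diag(\lambda,\lambda^{-1})$,
$D'=\diag(\nu,\nu^{-1})$ and $M=(m_{ij})\in SL_2(\bC)$. Define $\gamma$
by $m_{11}m_{22}=(\gamma+1)/2$, so that $m_{12}m_{21}=(\gamma-1)/2$.
Computing $\tr AB$ gives
\[2z-xy=\gamma(\lambda-\lambda^{-1})(\nu-\nu^{-1}).\]
Hence $|\gamma|^2=|2z-xy|^2/(pq)$, where $p=|x^2-4|$ and $q=|y^2-4|$.

By continuity in $z$ we may assume $\gamma\neq\pm1$. Then no entry of
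$M$ vanishes. Multiplying $M$ on either side by diagonal matrices of
determinant one changes no traces, so we may arrange that
\[|m_{11}|^2=|m_{22}|^2=\tfrac12|\gamma+1|
\quad\text{and}\quad
|m_{12}|^2=|m_{21}|^2=\tfrac12|\gamma-1|.\]
The same equalities then hold for $M^{-1}$.

Fix diagonal square roots of $D$ and $D'$ with determinant one. In the
product $w(A,B)=\prod_i D^{\alpha_i}M(D')^{\beta_i}M^{-1}$ write
\[D^{\alpha_i}=D^{\epsilon/2}D^{\alpha_i-\epsilon}D^{\epsilon/2},\]
where $\epsilon$ is the sign of $\alpha_i$, and split each
$(D')^{\beta_i}$ in the same way. The operator norms of the middle
factors multiply to $\Lambda(x)^{n_a-s}\Lambda(y)^{n_b-s}$. After a
cyclic permutation, the remaining factors group into $2s$ matrices $J$ of
the form
\[D^{\pm1/2}M(D')^{\pm1/2}\quad\text{or}\quad
(D')^{\pm1/2}M^{-1}D^{\pm1/2}.\]
It suffices to show that each has operator norm at most $\theta\varphi$.

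Let $N$ be the sum of the squared moduli of the entries of $J$. For
suitable $\rho=|\lambda|^{\pm1}$ and $\sigma=|\nu|^{\pm1}$,
\[N=\tfrac12|\gamma+1|\left(\rho\sigma+\frac1{\rho\sigma}\right)
+\tfrac12|\gamma-1|\left(\frac\rho\sigma+\frac\sigma\rho\right).\]
The Cauchy--Schwarz inequality and Equation \eqref{radius} give
\begin{align*}
N^2&\leq\tfrac12(1+|\gamma|^2)
\left((\rho^2+\rho^{-2})(\sigma^2+\sigma^{-2})+4\right)\\
&=\frac18\left(1+\frac{|2z-xy|^2}{pq}\right)
\left((|x|^2+p)(|y|^2+q)+16\right).
\end{align*}
When $|x|=|y|=|z|=1$ we have $3\leq p,q\leq5$, and the last expression is
at most
\[\frac18\left(1+\frac9{pq}\right)(pq+p+q+17).\]
This is convex in $p$ and in $q$ separately, so it is largest at a corner
of the square $[3,5]^2$. Its values there are $8$, $8$, $8$ and $8.84$.
By continuity, $N^2\leq8.9$ throughout the stated region if $\delta$ is
small. Finally, $\det J=1$ implies
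\[\|J\|^2+\|J\|^{-2}=N\leq\sqrt{8.9}<3=\varphi^2+\varphi^{-2},\]
so $\|J\|\leq\theta\varphi$ for an absolute constant $\theta<1$.
\end{proof}

\begin{lemma}\label{saddle}
There is a constant $C$ with the following property. For any integers
$m,i\geq0$ there is a radius $r\in[e^{-\delta},e^\delta]$ such that the
mean of $|x|^{-i}\Lambda(x)^m$ over the circle $|x|=r$ is at most
\[K(m,i)=\frac{C\varphi^m}{\sqrt{m+1}}
\exp\left(-\frac{\delta\,|i-m/\sqrt5|}{\sqrt{m+1}}\right).\]
\end{lemma}

\begin{proof}
Let $x$ have modulus $r$ and argument $\psi$. Then
$|x^2-4|^2=(r^2+4)^2-16r^2\cos^2\psi$, so Equation \eqref{radius} gives
\[\Lambda(x)^2+\Lambda(x)^{-2}\leq r^2+2-\frac{4r^2\cos^2\psi}{r^2+4}.\]
The number $\Phi(r)=(r+\sqrt{r^2+4})/2$ satisfies
$\Phi(r)^2+\Phi(r)^{-2}=r^2+2$. The function $e^{2u}+e^{-2u}$ is
increasing and Lipschitz on bounded subintervals of $[0,\infty)$.
Therefore $\Lambda(x)\leq\Phi(r)\exp(-c\cos^2\psi)$, with $c>0$
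independent of $r\in[e^{-\delta},e^\delta]$. It follows that the mean of
$\Lambda^m$ is $O(\Phi(r)^m/\sqrt{m+1})$.

Taylor's theorem gives $\log\Phi(e^t)=\log\varphi+t/\sqrt5+O(t^2)$, so
\[e^{-it}\Phi(e^t)^m=\varphi^m\exp\left(-t(i-m/\sqrt5)+O(mt^2)\right).\]
Take $r=e^t$, where $t=\pm\delta/\sqrt{m+1}$ has the sign of
$i-m/\sqrt5$.
\end{proof}

\begin{theorem}\label{golden}
There is a constant $C$ such that every cyclically reduced word of length
$n\geq1$ satisfies
\[\|f_w\|_1\leq C(s+1)\theta^{2s}\varphi^n
\quad\text{and}\quad
\|f_w\|_\infty\leq C(s+1)\theta^{2s}\frac{\varphi^n}{\sqrt n}.\]
Consequently the maxima of $\|f_w\|_1$ and $\|f_w\|_\infty$ over such
words are $\Theta(\varphi^n)$ and $\Theta(\varphi^n/\sqrt n)$.
\end{theorem}

\begin{proof}
Apply Cauchy's formula with $|z|=1$ and with the radii for $x$ and $y$
supplied by Lemma \ref{saddle}. By Lemma \ref{junction}, the coefficient
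of $x^iy^jz^k$ has absolute value at most
\[2(\theta\varphi)^{2s}K(n_a-s,i)K(n_b-s,j).\]
It vanishes for $k>s$, and $\sum_iK(m,i)=O(\varphi^m)$. This proves the
first inequality. The second follows from
\[(n_a-s+1)(n_b-s+1)\geq n-2s+1\geq \frac{n}{2s+1}.\]
The factor $(s+1)\theta^{2s}$ is bounded, and Proposition \ref{basic}(4)
gives the matching lower bounds.
\end{proof}

In particular, every word of length $n$ has $\#f_w\leq(n+1)^3$ and
$\bit(f_w)=O(n^4)$, as was shown in \cite{K}.

\section{The support of $f_w$}

Take $w$ as in Equation \eqref{syllables}, with subscripts read modulo
$s$, and write
\[f_w=\sum_{k=0}^s g_k(x,y)\,z^{s-k}.\]
Let $S$ be the set of indices $i$ for which $6$ divides $\alpha_i$, and
let $m=|S|$. Let $m'$ be the corresponding count for the exponents
$\beta_i$. Since $E_k(\sqrt3)=2\sin(k\pi/6)$, the polynomial $x^2-3$
divides $E_k$ exactly when $6$ divides $k$. For $k\neq0$ the roots of
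$E_k$ are simple.

For $I\subset S$, let $w_I$ be obtained from $w$ by changing $\alpha_i$
to $0$ for $i\in I$, and to $1$ for $i\in S\setminus I$. Proposition
\ref{basic}(2) gives the expansion
\begin{equation}\label{expand}
f_w=\sum_{I\subset S}\;\prod_{i\in I}\bigl(-E_{\alpha_i-1}(x)\bigr)
\prod_{i\in S\setminus I}E_{\alpha_i}(x)\;\cdot f_{w_I}.
\end{equation}
Each deleted power of $a$ allows two powers of $b$ to merge, so $f_{w_I}$
has degree at most $s-|I|$ in $z$. (When $|I|=s$ the word $w_I$ is a
power of $b$.) Let $\ell_I(x,y)$ be the coefficient of $z^{s-|I|}$ in
$f_{w_I}$.

\begin{lemma}\label{divisible}
The polynomial $g_k$ is divisible by $(x^2-3)^{m-k}$ for $k\leq m$, and
by $(y^2-3)^{m'-k}$ for $k\leq m'$.
\end{lemma}

\begin{proof}
Only the terms of Equation \eqref{expand} with $|I|\leq k$ contribute to
$g_k$. Each of them has at least $m-k$ factors $E_{\alpha_i}(x)$ with
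$i\in S$. For the second statement exchange $a$ and $b$.
\end{proof}

To show that many of the $g_k$ are non-zero we use the words
\[u_a=bab\,a^6\,bab\quad\text{and}\quad u_b=aba\,b^6\,aba.\]
Let $\mu_a$ and $\mu_b$ count their occurrences in the cyclic word $w$,
and put $\mu(w)=\min(\mu_a,\mu_b)$.

\begin{lemma}\label{nonzero}
There are at least $\mu_a+1$ values of $k$ in $\{0,\dots,m\}$ with
$g_k\neq0$.
\end{lemma}

\begin{proof}
Let $h_k\in\bR[y]$ be the value of $g_k/(x^2-3)^{m-k}$ at $x=\sqrt3$.
The terms of Equation \eqref{expand} with $|I|<k$ contribute nothing to
it. Therefore
\[H(t)=\sum_{k=0}^m h_kt^k
=\sum_{I\subset S}c_I\,\ell_I(\sqrt3,y)\,t^{|I|},\]
where $c_I$ is the value at $\sqrt3$ of
\[\prod_{i\in I}\bigl(-E_{\alpha_i-1}(x)\bigr)
\prod_{i\in S\setminus I}\frac{E_{\alpha_i}(x)}{x^2-3}.\]
Simplicity of the roots gives $c_\emptyset\neq0$, and Proposition
\ref{basic}(3) gives $\ell_\emptyset(\sqrt3,y)\neq0$. Thus $H\neq0$.

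Suppose $a^{\alpha_i}$ is the middle of an occurrence of $u_a$. Then
$\alpha_i=6$ and
\[\alpha_{i-1}=\beta_{i-1}=\beta_i=\alpha_{i+1}=1.\]
In particular $i\pm1\notin S$, so the two neighboring powers of $a$ are
present in every $w_I$. If $i\notin I$, passing from $w_I$ to
$w_{I\cup\{i\}}$ replaces the subword $bab$ between these neighbors by
$b^2$. Since $E_1=1$ and $E_2(y)=y$, Proposition \ref{basic}(3) gives
$\ell_{I\cup\{i\}}=y\,\ell_I$. Also $E_5(\sqrt3)=1$ and
$E_6=x(x^2-1)(x^2-3)$, so $c_{I\cup\{i\}}=-c_I/(2\sqrt3)$.

Neither factor depends on $I$, and there are $\mu_a$ such indices $i$.
Hence $H$ is divisible by
\[\left(1-\frac{yt}{2\sqrt3}\right)^{\mu_a}.\]
Lemma \ref{hajos}, over the field $\bR(y)$, shows that at least $\mu_a+1$
of the $h_k$ are non-zero.
\end{proof}

Divisibility by a high power of $x^2-3$ also forces large coefficients.
We detect them with the $3$-adic valuation $v$.

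\begin{lemma}\label{adic}
If a non-zero $g\in\bZ[x]$ is divisible by $(x^2-3)^r$, then
$\#g\geq r+1$ and $\bit(g)\geq r^2/8$.
\end{lemma}

\begin{proof}
Assume $r\geq1$. The even and odd parts of $g$ are both divisible by
$(x^2-3)^r$, and one of them is non-zero. It therefore suffices to treat
a non-zero $h=\sum c_iX^i\in\bZ[X]$ divisible by $(X-3)^r$. Let
$i_0<i_1<\cdots$ be the exponents of its terms. By Lemma \ref{hajos}
there are at least $r+1$ of them.

Fix $j<r$, and use Equation \eqref{moments} with $\xi=3$ and
$\pi(T)=\prod_{l<r,\,l\neq j}(T-i_l)$. The only surviving term with
$i<i_r$ is the one with $i=i_j$. All later terms are divisible by
$3^{i_r}$. Thus
\begin{equation}\label{valuation}
v(c_{i_j})\geq i_r-i_j-\sum_{j<l<r}v(i_l-i_j)-\sum_{l<j}v(i_j-i_l).
\end{equation}

The valuations of distinct positive integers not exceeding $N$ add up to
at most $v(N!)\leq N/2$. So the first sum in \eqref{valuation} is at
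most $(i_r-i_j)/2$. Now put $d=\lceil r/2\rceil$ and add the
inequalities \eqref{valuation} for $0\leq j<d$. The terms of the second
sums that share a given $l$ total at most $(i_{d-1}-i_l)/2$. Hence
\[\sum_{j<d}v(c_{i_j})\geq
\sum_{j<d}\frac{(i_r-i_j)-(i_{d-1}-i_j)}2
\geq\frac{d(r-d+1)}2\geq\frac{r^2}8.\]
A non-zero integer $c$ has at least $v(c)$ binary digits.
\end{proof}

\begin{theorem}\label{support}
Every cyclically reduced word $w$ satisfies
\[\#f_w\geq\frac{\mu(w)^3}{3}\quad\text{and}\quad
\bit(f_w)\geq\frac{\mu(w)^4}{32}.\]
\end{theorem}

\begin{proof}
We may assume $\mu=\mu(w)>0$, so that $w$ is conjugate to a word as in
Equation \eqref{syllables}. Exchanging $a$ and $b$ if necessary, we may
also assume $m\leq m'$.

Suppose $k\leq m$ and $g_k\neq0$, and put $r=m-k$. By Lemma
\ref{divisible}, both $(x^2-3)^r$ and $(y^2-3)^r$ divide $g_k$. View
$g_k$ as a polynomial in $y$. Lemma \ref{hajos} shows that it has at
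least $r+1$ non-zero coefficients. Each of these lies in $\bZ[x]$ and is
divisible by $(x^2-3)^r$. Lemma \ref{adic} now gives
\[\#g_k\geq(r+1)^2\quad\text{and}\quad\bit(g_k)\geq r^3/8.\]
By Lemma \ref{nonzero} this applies to at least $\mu+1$ distinct values
of $r\geq0$. Therefore $\#f_w\geq\sum_{r=0}^\mu(r+1)^2\geq\mu^3/3$ and
$\bit(f_w)\geq\sum_{r=0}^\mu r^3/8\geq\mu^4/32$.
\end{proof}

\begin{corollary}\label{worst}
The maxima of $\#f_w$ and $\bit(f_w)$ over words of length $n$ are
$\Theta(n^3)$ and $\Theta(n^4)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{support} to any positive word of length $n$ that
begins with $(u_au_b)^{\lfloor n/24\rfloor}$.
\end{proof}

\section{Random words and running time}

The hypothesis needed to use Theorem \ref{support} is only that two fixed
subwords occur often. Almost every word has this property, so the orders
in Corollary \ref{worst} are the typical ones. They also govern the cost
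of computing $f_w$.

\subsection{Random words}

We use the three models of \cite{K}. A {\em random word} of length $n$
is a uniformly chosen reduced word, a uniformly chosen cyclically reduced
word, or a positive word with independent letters, each equal to $a$ with
a fixed probability in $(0,1)$.

\begin{theorem}\label{random}
In each model there are constants $c,C>0$ such that, with probability at
least $1-Ce^{-cn}$, a random word $w$ of length $n$ has the following
properties.
\begin{enumerate}
\item $cn^3\leq\#f_w\leq Cn^3$ and $cn^4\leq\bit(f_w)\leq Cn^4$.
\item At least $cn^3$ coefficients of $f_w$ have absolute value at least
$e^{cn}$.
\item $\|f_w\|_1\leq Ce^{-cn}\varphi^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By increasing $C$ we may assume that $n$ is large. Consider first
reduced or positive words. Cut the middle half of $w$ into blocks of
$13$ letters. Whatever the preceding letters are, a block ends in $u_a$
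with conditional probability at least some $\eta>0$, since its first
letter can be chosen to prevent cancellation. The number of such blocks
therefore dominates a binomial variable with mean proportional to $n$.
The same holds for $u_b$. By Hoeffding's inequality \cite{Hoe}, both
counts are at least $c_1n$, for some $c_1>0$, outside an event of
exponentially small probability.

Cyclic reduction does not affect a positive word. It reaches the middle
half of a reduced word only if the last $\lfloor n/4\rfloor$ letters
spell the inverse of the first $\lfloor n/4\rfloor$. That has
probability at most $3^{-\lfloor n/4\rfloor}$. So the cyclic reduction
of $w$ has $\mu\geq c_1n$, with exponentially small probability of
failure. A random reduced word is cyclically reduced with probability at
least $2/3$, so this remains true in the cyclically reduced model.

Theorem \ref{support} now gives (1). There are at most $(n+1)^3$
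coefficients, each with $O(n)$ digits, and together they have
$\Omega(n^4)$ digits. This forces (2). Finally $s\geq\mu\geq c_1n$, so
(3) follows from Theorem \ref{golden}.
\end{proof}

\subsection{Computing $f_w$}

To compute $f_w$ means to list its monomials with their coefficients in
binary. Time is measured on a multitape Turing machine. We use the
theorem of Harvey and van der Hoeven \cite{HH} that two integers of $N$
bits can be multiplied on such a machine in time $O(N\log N)$.

\begin{theorem}\label{time}
The trace polynomial of a word of length $n$ can be computed in time
$O(n^4\log n)$. Every algorithm that computes it takes time
$\Omega(n^4)$ in the worst case, and also on a random word outside an
event of exponentially small probability.
\end{theorem}

\begin{proof}
The lower bounds follow from the length of the output, by Corollary
\ref{worst} and Theorem \ref{random}.

For the upper bound we combine the standard techniques of a balanced
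product and Kronecker substitution. The identities
\[A^2=xA-I,\qquad B^2=yB-I,\qquad AB+BA=yA+xB+(z-xy)I\]
show that expressions
\[p_0I+p_1A+p_2B+p_3AB,\qquad p_i\in\bZ[x,y,z],\]
multiply according to a fixed bilinear formula with coefficients in
$\bZ[x,y,z]$. The matrices $A^{\pm1}$ and $B^{\pm1}$ have such
expressions. Find one for $w(A,B)$ recursively, by cutting $w$ in half
and multiplying the expressions for the two halves. By induction, the
polynomials attached to a subword of length $l$ have degree $O(l)$ and
$\|p_i\|_1\leq2^{O(l)}$.

Store them as dense tables in lexicographic order. To multiply two of
them, substitute $x=2^L$, $y=2^{L^2}$ and $z=2^{L^3}$, with $L$ a
sufficiently large constant multiple of $l$. The resulting integers have
$O(l^4)$ bits, and the coefficients of the product polynomial are the
signed digits of their product in base $2^L$. The conversions take time
$O(l^4)$. The total time therefore satisfies
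\[T(n)\leq T(\lfloor n/2\rfloor)+T(\lceil n/2\rceil)+O(n^4\log n),\]
so $T(n)=O(n^4\log n)$. Finally, $f_w=2p_0+xp_1+yp_2+zp_3$.
\end{proof}

\begin{corollary}
Whether two words of length at most $n$ have the same trace under every
representation of $F(a,b)$ in $SL_2(\bC)$ can be decided
deterministically in time $O(n^4\log n)$.
\end{corollary}

This improves the bound $O(n^5)$ of \cite[Corollary 1.9]{K}. Our lower
bound does not apply to the decision problem, which need not write out
either polynomial.

Some hypothesis on $w$ is necessary in Theorem \ref{support}. For
instance, $f_{a^n}$ has $O(n)$ terms and $f_{(ab^{-1})^n}$ has $O(n^2)$.
We have not removed the factor $\log n$ from Theorem \ref{time}, nor
decided whether $\#f_w/n^3$ converges for random words.

\end{document}
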